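\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\evensidemargin\oddsidemargin

\newtheorem{PROP}{Proposition}
\newtheorem*{THE}{Theorem}
\newtheorem*{DEF}{Definition}
\theoremstyle{remark}
\newtheorem{REMS}{Remark}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\lbd{\lambda}
\def\hr{\hat{\rho}}
\def\Ga{\Gamma}
\def\ii{{\rm i}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\B{{\bf B}}
\def\C{{\bf C}}
\def\LL{{\bf L}}
\def\TT{{\bf T}}
\def\W{{\bf W}}
\def\esp{{\mathbb E}}
\def\pb{{\mathbb P}}
\def\rl{{\mathbb R}}
\def\lpa{\left(}
\def\rpa{\right)}
\def\elaw{\stackrel{d}{=}}

\begin{document}

\title[The Beta factorization of homogeneous stable functionals]
{A short proof of the Beta factorization of homogeneous stable functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA$ be the integral of a power of a stable L\'evy process, taken until the process becomes negative. Letemplier and Simon have shown that $\cA$ is distributed as a quotient of two infinite products of Beta random variables. We give a short proof of this theorem for all values of the parameters. The law of $\cA$ is identified from a recursion between moments of real order, by one application of the Markov property. Neither the Lamperti transformation, nor the theory of exponential functionals, nor the double Gamma function is needed. The same argument gives uniqueness for an integral equation of Arista and Rivero.
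\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Let $Z=\{Z_t,\, t\ge 0\}$ be a strictly $\a$-stable L\'evy process issued from zero, normalized by
\begin{equation}
\label{Norm}
\esp[e^{\ii\lbd Z_t}]\;=\;e^{-t\psi(\lbd)},\qquad \psi(\lbd)\;=\;|\lbd|^\a\, e^{-\ii\pi\a(\rho-1/2)\,{\rm sgn}(\lbd)},\qquad \lbd\in\rl.
\end{equation}
Here $\a\in(0,2]$ and $\rho=\pb[Z_1>0]$, and we write $\hr=1-\rho=\pb[Z_1<0]$. The numbers $\a\rho$ and $\a\hr$ belong to $[0,1]$. Deterministic drifts are excluded, so that $\psi(\lbd)$ has positive real part for $\lbd\neq 0$. The process is called spectrally positive when $\a\hr=1$, which includes Brownian motion, and it is a subordinator when $\hr=0$. This note is concerned with the random variable
$$\cA\;=\;\int_0^T L_t^q\,dt,\qquad\mbox{where}\quad L=1+Z,\quad T=\inf\{t>0,\, L_t<0\},\quad q\in\rl.$$
The study of the case $q=0$, or equivalently of the extrema of $Z$, goes back to Darling \cite{Da}, and the Mellin transform of $T$ was found by Kuznetsov \cite{K}. For arbitrary $q$, the law of $\cA$ was obtained by Letemplier and Simon \cite{LS}, in terms of the following objects. We write $\LL$ for a unit exponential variable, and $\B_{a,c}$ for a variable with density proportional to $x^{a-1}(1-x)^{c-1}$ on $(0,1)$, with $\B_{a,0}\equiv 1$. The factors of a product or a quotient are always taken independent.

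\begin{DEF}[\cite{LS}]
The infinite Beta product with parameters $a,b>0$ and $c\ge 0$ is
$$\TT(a,b,c)\;=\;\prod_{n=0}^\infty \lpa\frac{a+nb+c}{a+nb}\rpa\B_{a+nb,c}.$$
\end{DEF}

Its convergence is checked in Proposition \ref{Prod}. Our purpose is to give a simple proof of the main result of \cite{LS}, which reads as follows.

\begin{THE}[Letemplier and Simon]
Set $\g=|\a+q|$.

\medskip

\noindent
{\em (a)} Suppose $\a\hr=1$ and $q>-\a$. Then
$$\cA\;\elaw\;\frac{1}{\g\,\Ga(\a)\,\TT\lpa\frac1\g,\frac1\g,\frac{\a-1}{\g}\rpa}\cdot$$

\noindent
{\em (b)} Suppose $\a\hr<1$.

\medskip

{\em (i)} If $q>-\a$, then
$$\cA\;\elaw\;\frac{\Ga(1+q+\a\rho)\,\Ga(\a\hr)}{\Ga(1+\a+q)\,\Ga(\a)}\;\times\;\frac{\TT\lpa 1,\frac1\g,\frac{1-\a\hr}{\g}\rpa}{\TT\lpa\frac{\a\hr}{\g},\frac1\g,\frac{\a\rho}{\g}\rpa}\cdot$$

{\em (ii)} If $q=-\a$, then
$$\cA\;\elaw\;\frac{\Ga(\a\hr)\,\Ga(1-\a\hr)}{\Ga(\a)}\;\times\;\LL.$$

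{\em (iii)} If $q<-\a$, then
$$\cA\;\elaw\;\frac{\Ga(1-q-\a\rho)\,\Ga(1-\a\hr)}{\g\,\Ga(|q|)}\;\times\;\frac{\B_{1,\frac{\a\hr}{\g}}\times\TT\lpa\frac{|q|}{\g},\frac1\g,\frac{1-\a\rho}{\g}\rpa}{\TT\lpa\frac{1-\a\hr}{\g},\frac1\g,\frac{\a\hr}{\g}\rpa}\cdot$$
\end{THE}

When $\hr=0$, the conventions $\Ga(0)=+\infty$ and $\TT(0,b,c)\equiv 0$ are in force, so that (i) and (ii) say that $\cA=+\infty$ a.s.

\medskip

In \cite{LS}, a time change and the Lamperti transformation \cite{La} turn $\cA$ into the exponential functional of a L\'evy process. The characteristics of this process come from \cite{CC}, and the Mellin transform of its exponential functional is given by a theorem of Kuznetsov and Pardo \cite{KP} as a ratio of double Gamma functions, which is then matched with the Beta products. The spectrally positive case has its own proof. The core of this route is in \cite{KP}, where a candidate is shown to satisfy the moment recursion of \cite{CPY, MZ} and is then identified by a uniqueness argument of Carlson type. The latter requires estimates on the double Gamma function along vertical lines of the complex plane. One may nowadays replace this step by the general formula of Patie and Savov \cite{PS} in terms of Bernstein-gamma functions, see also the survey \cite{MS}, but this is a deeper result. A probabilistic approach to exponential functionals is due to Arista and Rivero \cite{AR}. It rests on an integral equation for their density, previously known for subordinators \cite{PRS}, and uniqueness for this equation is conjectured in \cite{AR}.

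We keep from \cite{KP} the idea of testing a candidate against a recursion, but we work with $L$ itself. Introduce the function
$$g(z)\;=\;\esp\int_0^T L_t^{z-\a}\,dt,\qquad z\in\rl.$$
The main point is that a positive random variable $X$ has the law of $\cA$ as soon as
$$\esp[X^s]\;=\;s\,g((\a+q)s)\,\esp[X^{s-1}]\;<\;\infty$$
for all small $s>0$. There is no growth condition to check, and nothing has to be known beforehand about $\cA$, not even that it is finite. The reason is that the recursion is the Mellin transform of a Feynman-Kac equation, which can be solved by Fubini's theorem. It remains to notice that $g$ is a product of two Euler integrals, and that the quotient of two consecutive moments of $\TT(a,b,c)$ is a Gauss product. Apart from the Markov and scaling properties, the only fact on L\'evy processes that we use is Spitzer's identity, stated as (\ref{Spitzer}) below.

\section{Proof of the Theorem}

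For a positive random variable $X$ we set
$$r_X(s)\;=\;\frac{\esp[X^s]}{\esp[X^{s-1}]}$$
whenever both moments are finite. Observe that $r_{XY}=r_X\,r_Y$ for independent $X$ and $Y$.

\subsection{Moments of infinite Beta products}

\begin{PROP}
\label{Prod}
The product $\TT=\TT(a,b,c)$ converges a.s. in $(0,\infty)$. For every $s>-a$ one has $\esp[\TT^s]<\infty$ and
\begin{equation}
\label{Rec}
\frac{\esp[\TT^{s+1}]}{\esp[\TT^s]}\;=\;\frac{\Ga\lpa\frac ab\rpa\Ga\lpa\frac{a+c+s}{b}\rpa}{\Ga\lpa\frac{a+c}{b}\rpa\Ga\lpa\frac{a+s}{b}\rpa}\cdot
\end{equation}
\end{PROP}

\begin{proof}
The partial products $\TT_N$ form a positive martingale with mean one, and hence converge a.s. Since $\esp[\B_{x,c}^{s+1}]/\esp[\B_{x,c}^s]=(x+s)/(x+c+s)$ for $s>-x$, we have
$$\frac{\esp[\TT_N^{s+1}]}{\esp[\TT_N^s]}\;=\;\prod_{n=0}^N\frac{(a+c+nb)(a+s+nb)}{(a+nb)(a+c+s+nb)},\qquad s>-a.$$
By Gauss' formula $u(u+1)\cdots(u+N)\sim N!\,N^u/\Ga(u)$, this tends to the right-hand side of (\ref{Rec}), which is positive and finite. Now $\esp[\TT_N^s]\le 1$ for $s\in[0,1]$ by Jensen's inequality. Moving $s$ by unit steps, we deduce that $\sup_N\esp[\TT_N^s]<\infty$ for every $s>-a$. Fatou's lemma with $s<0$ shows that $\TT>0$ a.s. Finally, the interval $(-a,\infty)$ being open, each sequence $\{\TT_N^s\}$ is uniformly integrable, so that $\esp[\TT_N^s]\to\esp[\TT^s]$.
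\end{proof}

The recursion (\ref{Rec}) also appears in \cite{LS}, where it is derived from a L\'evy-Khintchine formula for $\log\TT$.

\subsection{The mean of a homogeneous functional}

Set $I_t=-\inf_{u\le t}Z_u$ and $R_t=Z_t+I_t$. Spitzer's identity, see Theorem VI.5 in \cite{Be} or Section 45 in \cite{S}, holds for every L\'evy process and states that
\begin{equation}
\label{Spitzer}
\int_0^\infty\!\delta e^{-\delta t}\,\esp[e^{-\theta I_t-\mu R_t}]\,dt\;=\;\exp\int_0^\infty\! e^{-\delta t}\lpa\esp[e^{-\theta Z_t^--\mu Z_t^+}]-1\rpa\frac{dt}{t}
\end{equation}
for all $\delta,\theta,\mu>0$, where $Z_t^{\pm}=\max(\pm Z_t,0)$. We only need its limit as $\delta\to 0$.

\begin{PROP}
\label{Green}
Almost surely, $\inf_{u\le t}L_u>0$ for all $t<T$. Moreover,
\begin{equation}
\label{g}
g(z)\;=\;\frac{\Ga(\a\hr-z)\,\Ga(1-\a\hr+z)}{\Ga(\a-z)\,\Ga(1+z)},\qquad \a\hr-1<z<\a\hr.
\end{equation}
\end{PROP}

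\begin{proof}
Recall Frullani's formula $\int_0^\infty(e^{-wt}-e^{-t})\,t^{-1}dt=-\log w$, valid for ${\rm Re}\,w>0$. Dividing (\ref{Spitzer}) by $\delta$, using this formula with $w=\delta$, and letting $\delta\downarrow 0$, we get by monotone convergence
$$\int_0^\infty\esp[e^{-\theta I_t-\mu R_t}]\,dt\;=\;e^{J(\theta,\mu)},\qquad J(\theta,\mu)\;=\;\int_0^\infty\lpa\esp[e^{-\theta Z_t^--\mu Z_t^+}]-e^{-t}\rpa\frac{dt}{t}\cdot$$
If $\C$ is an independent standard Cauchy variable, then $\esp[e^{-|Z_t|}]=\esp[e^{\ii\C Z_t}]=\esp[e^{-t\psi(\C)}]$. Since $\C\elaw-\C\elaw 1/\C$, Frullani's formula and (\ref{Norm}) give
$$J(1,1)\;=\;-\esp[\log\psi(\C)]\;=\;0.$$
Here Fubini's theorem applies because $\int_0^\infty|e^{-t\psi(\lbd)}-e^{-t}|\,t^{-1}dt$ is bounded by a constant plus $\a\,|\log|\lbd||$. Next, we write $Z_t\elaw t^{1/\a}Z_1$ and we apply Frullani's formula in the variable $t^{1/\a}$, separately on $\{Z_1<0\}$ and on $\{Z_1>0\}$. This yields $J(\theta,\mu)-J(1,1)=-\a\hr\log\theta-\a\rho\log\mu$, whence $e^{J(\theta,\mu)}=\theta^{-\a\hr}\mu^{-\a\rho}$. Inverting the Laplace transform, we obtain
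\begin{equation}
\label{Occ}
\int_0^\infty\pb[I_t\in dx,\,R_t\in dy]\,dt\;=\;\nu_{\a\hr}(dx)\,\nu_{\a\rho}(dy),
\end{equation}
where $\nu_a(dx)=x^{a-1}dx/\Ga(a)$ on $(0,\infty)$ for $a>0$, and $\nu_0$ is the Dirac mass at zero.

In particular, $I$ a.s. spends no time at level one. As $I$ is non-decreasing and at most one before $T$, we have $I_t<1$ for all $t<T$, which is the first claim. Conversely, $I_t<1$ implies $t<T$ by right-continuity. Since $L_t=1-I_t+R_t$, we deduce from (\ref{Occ}) that
\begin{align*}
g(z)\;&=\;\int_{[0,1)}\nu_{\a\hr}(dx)\int_{[0,\infty)}(1-x+y)^{z-\a}\,\nu_{\a\rho}(dy)\\
&=\;\frac{\Ga(\a\hr-z)}{\Ga(\a-z)}\int_{[0,1)}(1-x)^{z-\a\hr}\,\nu_{\a\hr}(dx).
\end{align*}
The last integral equals $\Ga(1-\a\hr+z)/\Ga(1+z)$.
\end{proof}

\begin{REMS}
Proposition \ref{Green} is not new. The factorization (\ref{Occ}) amounts to the classical formula of Spitzer and Silverstein for the Green function of a half-line, see Theorem VI.20 in \cite{Be}, and $1/g$ is, up to signs, the Lamperti exponent computed in \cite{CC, KP}. We have given the proof because it provides the constant and covers the one-sided cases at no cost.
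\end{REMS}

\subsection{An identification criterion}

From now on we set $\b=\a+q$.

\begin{PROP}
\label{Crit}
Let $X$ be a random variable with values in $(0,\infty)$, such that
\begin{equation}
\label{Hyp}
r_X(s)\;=\;s\,g(\b s)
\end{equation}
for all sufficiently small $s>0$. Then $\cA\elaw X$.
\end{PROP}

\begin{proof}
For $\lbd>0$, set
$$\varphi(\lbd)\;=\;\esp[e^{-\lbd X}]\qquad\mbox{and}\qquad h(\lbd)\;=\;\esp\int_0^T L_t^q\,\varphi(\lbd L_t^\b)\,dt.$$
Since $q+\b(s-1)=\b s-\a$, Tonelli's theorem and (\ref{Hyp}) show that
$$\int_0^\infty h(\lbd)\,\frac{d\lbd}{\lbd^s}\;=\;\Ga(1-s)\,\esp[X^{s-1}]\,g(\b s)\;=\;\frac{\Ga(1-s)}{s}\,\esp[X^s]\;=\;\int_0^\infty\frac{1-\varphi(\lbd)}{\lbd}\,\frac{d\lbd}{\lbd^s}$$
for all small $s>0$, these quantities being finite. By uniqueness of Mellin transforms,
\begin{equation}
\label{FK}
\lbd\,h(\lbd)\;=\;1-\varphi(\lbd)
\end{equation}
for almost every $\lbd>0$, and in fact for every $\lbd>0$ because $h$ is monotone and $\varphi$ is continuous.

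Now fix $\lbd>0$ and put, for $t<T$,
$$A_t\;=\;\lbd\int_0^t L_u^q\,du\qquad\mbox{and}\qquad V_t\;=\;\varphi(\lbd L_t^\b).$$
The process $A$ is finite on $[0,T)$ by Proposition \ref{Green}, and it increases to $\lbd\cA\le+\infty$. Let $\{\cF_t\}$ be the usual filtration of $L$. Started from $x>0$, the stable process is distributed as $\{xL_{x^{-\a}u},\,u\ge 0\}$. Hence, the Markov property and (\ref{FK}) give
\begin{equation}
\label{Markov}
\esp\left[\int_t^T V_u\,dA_u\,\Big\vert\,\cF_t\right]\;=\;\lbd L_t^\b\,h(\lbd L_t^\b)\;=\;1-V_t\qquad\mbox{on }\{t<T\}.
\end{equation}
We integrate this against $e^{-A_t}dA_t=\lbd L_t^q e^{-A_t}dt$ and we exchange the integrals, all terms being non-negative:
$$\esp\int_0^T(1-V_t)\,e^{-A_t}\,dA_t\;=\;\esp\int_0^T V_u\lpa\int_0^u e^{-A_t}dA_t\rpa dA_u\;=\;\esp\int_0^T V_u\,(1-e^{-A_u})\,dA_u.$$
Adding $\esp\int_0^T V_t\,e^{-A_t}dA_t$ to both ends, we find
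$$\esp\int_0^T e^{-A_t}\,dA_t\;=\;\esp\int_0^T V_u\,dA_u.$$
The left-hand side is $1-\esp[e^{-\lbd\cA}]$, and the right-hand side is $1-\varphi(\lbd)$ by (\ref{Markov}) at $t=0$. Thus $\cA$ and $X$ have the same Laplace transform.
\end{proof}

\begin{REMS}
The exchange of integrals is the classical one behind the Feynman-Kac formula, for which we refer to \cite{FP}. Equation (\ref{FK}) is a Laplace transformed version of the integral equation of \cite{AR}, and its link with the moment recursion is pointed out there. What we add is that these two ingredients make the recursion, on a small real interval, a sufficient condition.
\end{REMS}

\subsection{End of the proof}

We check (\ref{Hyp}) with $X$ equal to the right-hand side of each identity in the Theorem. When $\g=|\b|>0$, set $z=\g s$ and
$$\W_{a,c}\;=\;\frac{\Ga(a+c)}{\Ga(a)}\;\TT\lpa\frac a\g,\frac1\g,\frac c\g\rpa,\qquad a>0,\;c\ge 0.$$
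For $s>0$, formula (\ref{Rec}) applied at $s-1$ and at $-s$ reads
\begin{equation}
\label{W}
r_{\W_{\g+a,c}}(s)\;=\;\frac{\Ga(a+c+z)}{\Ga(a+z)}\quad(a\ge 0),\qquad r_{1/\W_{a,c}}(s)\;=\;\frac{\Ga(a-z)}{\Ga(a+c-z)}\quad(a>z).
\end{equation}

\subsubsection{The case $q>-\a$ and $\hr>0$}
The right-hand side of (b)-(i) is
$$X\;=\;\frac{\W_{\g,1-\a\hr}}{\g\,\W_{\a\hr,\a\rho}}\cdot$$
For $\a\hr=1$ the numerator equals one, and $X$ is the right-hand side of (a). In both cases, (\ref{W}) and (\ref{g}) give, for $0<z<\a\hr$,
$$r_X(s)\;=\;\frac1\g\times\frac{\Ga(1-\a\hr+z)}{\Ga(z)}\times\frac{\Ga(\a\hr-z)}{\Ga(\a-z)}\;=\;s\,g(z)\;=\;s\,g(\b s).$$

\subsubsection{The case $q=-\a$ and $0<\a\hr<1$}
By (\ref{g}), the right-hand side of (b)-(ii) is $X=g(0)\,\LL$, and $r_X(s)=s\,g(0)=s\,g(\b s)$.

\subsubsection{The case $q<-\a$ and $\a\hr<1$}
Here $|q|=\g+\a$, and the right-hand side of (b)-(iii) is
$$X\;=\;\frac{\B_{1,\frac{\a\hr}{\g}}\times\W_{\g+\a,1-\a\rho}}{\g\,\W_{1-\a\hr,\a\hr}}\cdot$$
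For $0<z<1-\a\hr$, we obtain in the same way
$$r_X(s)\;=\;\frac1\g\times\frac{z}{\a\hr+z}\times\frac{\Ga(1+\a\hr+z)}{\Ga(\a+z)}\times\frac{\Ga(1-\a\hr-z)}{\Ga(1-z)}\;=\;s\,g(-z)\;=\;s\,g(\b s).$$
In each of these three cases, Proposition \ref{Crit} shows that $\cA\elaw X$.

\subsubsection{The degenerate case $q\ge-\a$ and $\hr=0$}
We have to show that $\cA=+\infty$. Since $T=+\infty$ and $L\ge 1$, it suffices to take $q=-\a$. By the Markov and scaling properties, $\int_1^\infty L_t^{-\a}dt$ is then independent of $\cF_1$ and distributed as $\cA$. Hence $\esp[e^{-\cA}]=\kappa\,\esp[e^{-\cA}]$ with $\kappa=\esp[\exp(-\int_0^1L_t^{-\a}dt)]<1$, so that $\esp[e^{-\cA}]=0$. The proof of the Theorem is complete. \qed

\section{A further remark}

Stability plays no role in the computation following (\ref{Markov}), which can therefore be used for other processes. Let $\xi$ be a real L\'evy process with lifetime $\zeta$, which is either killed at an independent exponential time or drifts to $-\infty$, and let $U(dy)=\int_0^\infty\pb[\xi_t\in dy,\,t<\zeta]\,dt$. Arista and Rivero \cite{AR} have shown that the density of $\int_0^\zeta e^{\xi_t}dt$ solves
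\begin{equation}
\label{AR}
\int_x^\infty k(u)\,du\;=\;\int_\rl k(xe^{-y})\,U(dy)\qquad\mbox{for a.e. }x>0.
\end{equation}
The uniqueness conjectured in their introduction holds among probability densities.

\begin{PROP}
If a probability density $k$ on $(0,\infty)$ solves {\em (\ref{AR})}, then it is the density of $\int_0^\zeta e^{\xi_t}dt$.
\end{PROP}

\begin{proof}
Let $\varphi$ be the Laplace transform of $k$. Integrating (\ref{AR}) against $\lbd e^{-\lbd x}dx$ yields
$$1-\varphi(\lbd)\;=\;\esp\int_0^\zeta\lbd e^{\xi_t}\,\varphi(\lbd e^{\xi_t})\,dt$$
for every $\lbd>0$. Put $A_t=\lbd\int_0^te^{\xi_u}du$ and $V_t=\varphi(\lbd e^{\xi_t})$. The Markov property gives $\esp[\int_t^\zeta V_u\,dA_u\,\vert\,\cF_t]=1-V_t$ on $\{t<\zeta\}$, where $\{\cF_t\}$ is now the filtration of $\xi$. The end of the proof of Proposition \ref{Crit} then shows that $\varphi(\lbd)=\esp[\exp(-\lbd\int_0^\zeta e^{\xi_t}dt)]$.
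\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} J.~Arista and V.~Rivero. Implicit renewal theory for exponential functionals of L\'evy processes. {\em Stochastic Process. Appl.} {\bf 163}, 262--287, 2023. arXiv:1510.01809.

\bibitem{Be} J.~Bertoin. {\em L\'evy Processes.} Cambridge University Press, Cambridge, 1996.

\bibitem{CC} M.~E.~Caballero and L.~Chaumont. Conditioned stable L\'evy processes and the Lamperti representation. {\em J. Appl. Probab.} {\bf 43}, 967--983, 2006.

\bibitem{CPY} P.~Carmona, F.~Petit and M.~Yor. On the distribution and asymptotic results for exponential functionals of L\'evy processes. In: {\em Exponential functionals and principal values related to Brownian motion}, Bibl. Rev. Mat. Iberoamericana, Madrid, 1997.

\bibitem{Da} D.~A.~Darling. The maximum of sums of stable random variables. {\em Trans. Amer. Math. Soc.} {\bf 83}, 164--169, 1956.

\bibitem{FP} P.~J.~Fitzsimmons and J.~Pitman. Kac's moment formula and the Feynman-Kac formula for additive functionals of a Markov process. {\em Stochastic Process. Appl.} {\bf 79}, 117--134, 1999.

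\bibitem{K} A.~Kuznetsov. On extrema of stable processes. {\em Ann. Probab.} {\bf 39}, 1027--1060, 2011.

\bibitem{KP} A.~Kuznetsov and J.~C.~Pardo. Fluctuations of stable processes and exponential functionals of hypergeometric L\'evy processes. {\em Acta Appl. Math.} {\bf 123}, 113--139, 2013.

\bibitem{La} J.~Lamperti. Semi-stable Markov processes. I. {\em Z. Wahrsch. Verw. Gebiete} {\bf 22}, 205--225, 1972.

\bibitem{LS} J.~Letemplier and T.~Simon. On the law of homogeneous stable functionals. {\em ESAIM Probab. Stat.} {\bf 23}, 82--111, 2019. arXiv:1510.07441.

\bibitem{MZ} K.~Maulik and B.~Zwart. Tail asymptotics for exponential functionals of L\'evy processes. {\em Stochastic Process. Appl.} {\bf 116}, 156--177, 2006.

\bibitem{MS} M.~Minchev and M.~Savov. Recent developments in exponential functionals of L\'evy processes. arXiv:2510.19114.

\bibitem{PRS} J.~C.~Pardo, V.~Rivero and K.~van Schaik. On the density of exponential functionals of L\'evy processes. {\em Bernoulli} {\bf 19}, 1938--1964, 2013.

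\bibitem{PS} P.~Patie and M.~Savov. Bernstein-gamma functions and exponential functionals of L\'evy processes. {\em Electron. J. Probab.} {\bf 23}, Paper 75, 2018.

\bibitem{S} K.~Sato. {\em L\'evy Processes and Infinitely Divisible Distributions.} Cambridge University Press, Cambridge, 1999.

\end{thebibliography}

\end{document}
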